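# GAUSSIAN FLUCTUATIONS IN THE COMPOSITE REGIME: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravner, Tracy and Widom proved that oriented digital boiling in a random environment has a composite regime, in which the height has normal quenched fluctuations and an extremal annealed limit law. Their proof is a steepest descent analysis of a Fredholm determinant. We give a short, self-contained probabilistic proof. With probability tending to one, the height minus an independent sum of geometric variables equals a binomial variable, so the quenched limit is obtained by dividing two characteristic functions. The argument covers convergence in probability and almost sure convergence, each under weaker hypotheses than before. It also explains the correction term in the centering.

2020 *Mathematics Subject Classification.* Primary 60K35. Secondary 60K37, 60F05, 60G70.

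*Keywords:* growth model, random environment, Burke property, central limit theorem, extremal order statistics.

## 1. Introduction

In a disordered system, a few exceptional sites may control the behavior of the whole. A familiar example is the exclusion process with random particle rates, in which platoons form behind the slowest particles ([SK], [GKS]). Gravner, Tracy and Widom ([GTW2], [GTW3]) determined the effect of such a transition on the fluctuations of a growing interface. In the *pure* regime the quenched fluctuations have exponent $1/3$ and a random matrix limit. In the *composite* regime they have exponent $1/2$ and a normal limit. The purpose of this paper is to derive the second result from the classical central limit theorem.

The model, *oriented digital boiling*, is the height function on $\mathbf Z$ defined by
$$h_{t+1}(x)=\max\{h_t(x-1),\,h_t(x)+\varepsilon_{x,t}\},$$
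with $h_0(0)=0$ and $h_0=-\infty$ elsewhere. The $\varepsilon_{x,t}$ are independent Bernoulli variables with means $p_x$, and the $p_x$ form an i.i.d. sequence with distribution function $F$.

We use the equivalent formulation by paths ([GTW1]). Let $A=(\varepsilon_{i,j})$ be an $m\times n$ matrix of independent Bernoulli variables, with mean $p_j$ in column $j$ and with rows numbered from the bottom. An *increasing path* is a sequence of 1's along which the row index increases strictly and the column index weakly. If $H=H(m,n)$ is the maximal length of such a path, then $h_t(x)$ has the law of $H(t-x,x+1)$. This law does not depend on the order of the columns (see [GTW1], or the remark in Section 2). As in [GTW3], we therefore arrange the first $n$ terms of the sequence so that $p_1\ge\dots\ge p_n$.

Let $b\in(0,1)$ be the right edge of the support of $dF$. Write $\langle\,\cdot\,\rangle$ for the average over a variable $p$ with law $F$, and $G$ for the distribution function of $q=b-p$. Put $G^{-1}(t)=\sup\{y:G(y)<t\}$. Throughout, $n=\lfloor\alpha m\rfloor$ and we are in the composite regime
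$$0<\alpha<\alpha_c'=\left\langle\frac{p(1-p)}{(b-p)^2}\right\rangle^{-1}.$$
In particular $\langle q^{-2}\rangle<\infty$. Set
$$\theta=1-\frac{\alpha}{\alpha_c'},\qquad \sigma^2=b(1-b),\qquad \tau^2=\frac{\sigma^2\theta}{\alpha},\qquad c=b+\alpha(1-b)\left\langle\frac p{b-p}\right\rangle .$$

The quenched centering $c_n$ of [GTW3] is the critical value of
$$\frac1{1-u}-\frac\alpha n\sum_{j=1}^n\frac{r_ju}{1+r_ju},\qquad r_j=\frac{p_j}{1-p_j},$$
on $(-r_1^{-1},0)$. The substitution $a=1/(1-u)$ makes this function strictly convex and gives
$$c_n=\min_{p_1<a\le1}\left\{a+\frac\alpha n\sum_{j=1}^n\frac{(1-a)p_j}{a-p_j}\right\}.\tag{1.1}$$

For convergence in probability we need one condition:

- **(a)** $G(x)\sim G(y)$ whenever $x,y\to0$ with $x\sim y$.

For almost sure convergence we need two:

- **(a′)** For some $\gamma>0$, $G(x)/x^\gamma$ is nonincreasing near $0$.
- **(b″)** $\int_0^1x^{-2}\sqrt{G(x)}\,dx<\infty$.

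**Theorem 1.** *Let $\Phi$ be the standard normal distribution function. For every fixed $s$, as $m\to\infty$,*
$$P\left(\frac{H-c_nm+2\tau\sqrt n}{\tau\sqrt n}\le s\ \Big|\ p_1,\dots,p_n\right)\to\Phi(s).$$
*The limit holds in probability under* (a), *and almost surely under* (a′) *and* (b″).

**Theorem 2.** *Assume* (a), *fix $s>0$, and let $L_m=\{H\le cm-\theta m\,G^{-1}(s/n)\}$. Then $P(L_m)\to e^{-s}$. Moreover, in probability,*
$$P(L_m\mid p_1,\dots,p_n)-\mathbf 1\{b-p_1\ge G^{-1}(s/n)\}\to0.\tag{1.2}$$

Theorem 1 contains the main theorem of [GTW3]. For convergence in probability, that paper assumes (a) and two further conditions, one of which is $G(x)=o(x^2/\log x^{-1})$. For almost sure convergence it assumes (a′) and $G(x)=O(x^2/\log^\nu x^{-1})$ with $\nu>2\gamma+4$, whereas (b″) holds as soon as $\nu>2$.

The first assertion of Theorem 2 is the annealed limit law of [GTW3]. In the version of that paper dated March 22, 2002, the conditional probability in (1.2) is also said to converge to $e^{-s}$. That statement needs correcting: by (1.2), it converges in law to a Bernoulli variable with mean $e^{-s}$.

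The only earlier proof of Theorem 1 that we know is the original one. It expresses the law of $H$ as a Fredholm determinant, controls the position and length of steepest descent curves near an accumulating set of poles, and identifies a rank one limiting kernel. We replace all of these steps by the relation
$$H-S=B,\tag{1.3}$$
which holds with probability tending to one. Here $B$ is binomial with parameters $m$ and $p_1$, and $S$ is a sum of independent geometric variables which is *independent of $H$*. Both $B$ and $S$ are asymptotically normal, with variances $\sigma^2m$ and $(1-\theta)\sigma^2m$. Hence so is $H$, with variance $\theta\sigma^2m\sim\tau^2n$.

The tools behind (1.3) are known, and we prove what we need of them. Lemma 2.1 is the discrete time Burke theorem ([HB]). For this model with equal $p_j$, the invariant measures are due to Seppäläinen [Sep], and the boundary construction and one-site computation that we use are those of Basdevant, Enriquez, Gerin and Gouéré [BEGG]; see also [CiG]. Stationary models with inhomogeneous parameters were used to find limit shapes in [Emr] and [EJS]. Comparing two boundary parameters, as in Lemma 4.1, is a device of Cator and Groeneboom [CaG] and of Balázs, Cator and Seppäläinen [BCS]. Related normal limits were obtained by coupling for a stationary system in [FF], and from exact formulas for models with sources or spikes in [BR] and [BBP]. Our contribution is to treat the best column as one side of a stationary boundary and then divide out the other side, together with a short treatment of the environment.

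Section 2 constructs the stationary model. Section 3 deals with the sample and with $c_n$, and Section 4 with the boundary weights. In Section 5 we prove Theorem 2 and the part of Theorem 1 on convergence in probability. Section 6 obtains almost sure convergence from one first moment estimate.

## 2. The stationary set-up

In this section $1>p_1>p_2\ge\dots\ge p_n\ge0$ are fixed numbers. Let $H_k$ be the maximal length of an increasing path in columns $k,\dots,n$.

Take $a\in(p_2,1)$. Let $H^a$ be the value of $H$ after the first column is replaced by independent Bernoulli variables of mean $a$. When $a=p_1$ we make no replacement, so that $H^{p_1}=H$. Independently of all these entries, choose independent geometric variables $g_2,\dots,g_n$ with
$$P(g_j=k)=(1-\rho_j)\rho_j^k\quad(k\ge0),\qquad \rho_j=\frac{p_j(1-a)}{a(1-p_j)}.$$
Define
$$S_a=g_2+\dots+g_n,\qquad Z_a=\max\Big\{H^a,\ \max_{2\le k\le n}\,(g_2+\dots+g_k+H_k)\Big\}.\tag{2.1}$$

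**Lemma 2.1.** *$Z_a-S_a$ is binomial with parameters $m$ and $a$.*

*Proof.* Let $Z(i,j)$ be defined like $Z_a$, using only the first $i$ rows and $j$ columns. Then $Z(0,j)=g_2+\dots+g_j$ and
$$Z(i,j)=\max\{Z(i,j-1),\,Z(i-1,j)+\varepsilon_{i,j}\}\qquad(i\ge1,\ j\ge2).$$
We show by induction on $j$ that the increments $Z(i,j)-Z(i-1,j)$, $1\le i\le m$, are independent Bernoulli variables of mean $a$. This is clear for $j=1$, and for $j=n$ it gives the lemma.

Let $\xi_i$ and $\xi_i'$ be these increments in columns $j-1$ and $j$, and put $Q_i=Z(i,j)-Z(i,j-1)$. The $\xi_i$ are independent of $Q_0=g_j$ and of column $j$. The recursion reads
$$Q_i=(Q_{i-1}+\varepsilon_{i,j}-\xi_i)^+,\qquad \xi_i'=\max\{\varepsilon_{i,j},\,\xi_i-Q_{i-1}\}.$$
Write $\pi_k=P(g_j=k)$, so that $a(1-p_j)\pi_{k+1}=p_j(1-a)\pi_k$. If $Q_{i-1}$ has law $\pi$, then
$$\begin{aligned}
P(Q_i=k,\ \xi_i'=0)&=(1-p_j)\big[(1-a)\pi_k+a\pi_{k+1}\big]=(1-a)\pi_k &&(k\ge0),\\
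P(Q_i=k,\ \xi_i'=1)&=p_j\big[a\pi_k+(1-a)\pi_{k-1}\big]=a\pi_k &&(k\ge1).
\end{aligned}$$
The one remaining probability must be $a\pi_0$. Thus $Q_i$ has law $\pi$, $\xi_i'$ has mean $a$, and the two are independent. They are functions of $(Q_{i-1},\xi_i,\varepsilon_{i,j})$, so induction on $i$ shows that $\xi_1',\dots,\xi_i',Q_i$ are independent with these laws. $\square$

For $p_2<a\le1$ define
$$f(a)=ma+\sum_{j=2}^n\frac{(1-a)p_j}{a-p_j},\qquad V(a)=\sum_{j=2}^n\frac{p_j(1-p_j)}{(a-p_j)^2}.$$
The variable $g_j$ has mean $\rho_j/(1-\rho_j)=(1-a)p_j/(a-p_j)$ and variance $\rho_j/(1-\rho_j)^2$. Therefore
$$EZ_a=f(a),\qquad \operatorname{Var}S_a=a(1-a)V(a),\qquad f'(a)=m-V(a).\tag{2.2}$$
Note that $V$ is nonincreasing, so $f$ is convex.

**Remark.** The proofs below concern ordered columns. For completeness, here is why the order is immaterial. The argument uses the involution of Lascoux and Schützenberger [LS].

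The length $H$ depends on two adjacent columns only through the maximal lengths $\ell(I)$ of paths confined to these columns and to an interval $I$ of rows. Reading upward, write an opening bracket for each row $(0,1)$ and a closing bracket for each row $(1,0)$, and match brackets as usual. Then $\ell(I)$ is the number of nonzero rows in $I$ minus the number of matched pairs contained in $I$. Indeed, no path uses both rows of a pair. Conversely, the other brackets of $I$ form a run of closing brackets followed by a run of opening ones. The bound is attained by changing columns just above the first run, or at the bottom of $I$ if that run is empty.

Suppose the unmatched brackets of the whole word are $k$ closing ones followed by $l$ opening ones. Replace them by $l$ closing ones followed by $k$ opening ones. This involution preserves the matched pairs, hence every $\ell(I)$, and it exchanges the two column sums. Exchanging the two parameters therefore leaves the law of $H$ unchanged.

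## 3. Preliminary lemmas I: the sample and the centering

The only properties of the environment that Theorem 1 requires are
$$p_1\to b,\qquad \sqrt m\,(p_1-p_2)\to\infty,\qquad \frac{V(p_1)}m\to1-\theta.\tag{3.1}$$
We call a deterministic choice of parameters, one for each $m$ in a sequence tending to infinity, *regular* if it satisfies (3.1).

For the random sample put $q_j=b-p_j$. These are the order statistics of the first $n$ terms of an i.i.d. sequence $X_1,X_2,\dots$ with distribution function $G$. Almost surely,
$$q_1\to0,\qquad nq_1^2\to\infty,\qquad \frac{V(b)}m\to\frac\alpha{\alpha_c'}=1-\theta.\tag{3.2}$$
The first limit holds by the definition of $b$. The second holds because $\langle q^{-2}\rangle<\infty$ implies $X_k^{-2}/k\to0$. The third is the strong law, since the omitted term $j=1$ is at most $q_1^{-2}=o(n)$.

With the convention $1/0=\infty$, define for $\lambda>1$
$$D_n=\frac1n\sum_{j=2}^n\left[\frac1{(q_j-q_1)^2}-\frac1{q_j^2}\right],\qquad R_n(\lambda)=\frac1n\sum_{j\ge2:\ q_j<\lambda q_1}\frac1{(q_j-q_1)^2}.$$
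We have
$$0\le V(p_1)-V(b)\le nD_n,\qquad \frac1{n(p_1-p_2)^2}\le D_n+\frac1{nq_1^2}.$$
So (3.1) holds in probability, or almost surely, as soon as $D_n\to0$ in the same sense.

**Lemma 3.1.** *For each fixed $\lambda>1$, almost surely $D_n\le R_n(\lambda)+o(1)$.*

*Proof.* If $q_j\ge\lambda q_1$, the $j$th bracket in $D_n$ is at most $2(1-\lambda^{-1})^{-2}q_1/q_j^3$. For any $\delta>0$ we eventually have $q_1\le\delta$, so the strong law gives
$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\frac{q_1}{q_j^3}\le\big\langle q^{-2}\min\{1,\delta/q\}\big\rangle .$$
The right side tends to $0$ with $\delta$, by dominated convergence. $\square$

We may take $q_j=G^{-1}(t_j)$, where $t_1<\dots<t_n$ is an ordered uniform sample from $(0,1)$. Recall that $t_1/t_2$ is uniform on $(0,1)$ and that $P(nt_1>s)\to e^{-s}$. At $x=G^{-1}(t)$ we have $G(x-x^2)\le t\le G(x)$, so (a) implies
$$G(G^{-1}(t))\sim t\qquad(t\to0).\tag{3.3}$$

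**Lemma 3.2.** *Under* (a), *the limits* (3.1) *hold in probability.*

*Proof.* Fix $\delta>0$. By (a) there is a $\lambda>1$ such that $G(\lambda x)\le(1+\delta)G(x)$ for all small $x$. If $R_n(\lambda)\ne0$, then $q_2<\lambda q_1$. When $t_1$ is small enough, this and (3.3) give
$$t_2\le G(q_2)\le(1+\delta)G(q_1)\le(1+2\delta)t_1.$$
Hence $\limsup P(R_n(\lambda)\ne0)\le2\delta$. Since $\delta$ is arbitrary, Lemma 3.1 shows that $D_n\to0$ in probability. $\square$

**Lemma 3.3.** *For regular parameters, uniformly for $x$ in bounded subsets of $\mathbf R$,*
$$\frac{f'(p_1+x/\sqrt m)}m\to\theta,\qquad \frac{f(p_1+x/\sqrt m)-f(p_1)}{\sqrt m}\to\theta x.\tag{3.4}$$
*Furthermore, $c_nm=f(p_1)+2\tau\sqrt n+o(\sqrt n)$.*

*Proof.* Let $a=p_1+x/\sqrt m$. By the second limit in (3.1), $(a-p_j)/(p_1-p_j)\to1$ uniformly in $j\ge2$ and bounded $x$. Thus $V(a)/V(p_1)\to1$. This gives the first limit in (3.4), and integration gives the second.

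Let $\psi(a)=f(a)+(1-a)p_1/(a-p_1)$, a convex function on $(p_1,1]$. The terms in (1.1) are nonnegative, $\alpha m/n=1+O(1/m)$, and $\min\psi\le\psi(1)=m$. Hence $c_nm=\min\psi+O(1)$. By (3.4),
$$\frac{\psi(p_1+x/\sqrt m)-f(p_1)}{\sqrt m}\to\theta x+\frac{\sigma^2}x$$
uniformly on compact subsets of $(0,\infty)$. The limit has its unique minimum $2\sigma\sqrt\theta$ at $x_*=\sigma/\sqrt\theta$. By convexity, for large $m$ the left side attains its minimum in $[x_*/2,2x_*]$, so the minima converge. Finally, $\sigma\sqrt{\theta m}\sim\tau\sqrt n$. $\square$

**Remark.** This accounts for the term $2\tau\sqrt n$, which was left unexplained in [GTW3]. The natural centering is the stationary mean $f(p_1)$. Formula (1.1) also assigns a boundary weight to the best column, and $2\tau\sqrt n$ is the resulting excess.

## 4. Preliminary lemmas II: the boundary weights

In this section the parameters are deterministic and regular. We write $Z=Z_{p_1}$ and $S=S_{p_1}$.

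**Lemma 4.1.** *$P(Z\ne H)\to0$.*

*Proof.* Fix $x>0$ and put $a=p_1-x/\sqrt m$. For large $m$ we have $a>p_2$ and, by (3.4), $V(p_1)\le V(a)\le m$.

Construct $Z$ and $Z_a$ from the same columns $2,\dots,n$. Since $\rho_j$ is nonincreasing in $a$, we can arrange that each $g_j$ used for $Z_a$ is at least the one used for $Z$. If $Z\ne H$, the maximum (2.1) defining $Z$ is attained at some $k\ge2$, and therefore $Z\le Z_a$.

On the other hand, $Z-Z_a$ has mean $f(p_1)-f(a)\sim\theta x\sqrt m$. It is a signed sum of the four variables $Z-S$, $S$, $Z_a-S_a$ and $S_a$. By Lemma 2.1 and (2.2), each has standard deviation at most $\sqrt m/2$, so $\operatorname{Var}(Z-Z_a)\le4m$. Chebyshev's inequality gives
$$\limsup P(Z\ne H)\le\limsup P(Z-Z_a\le0)\le\frac4{\theta^2x^2}.$$
Now let $x\to\infty$. $\square$

**Lemma 4.2.** *$(S-ES)/\sqrt m$ converges in law to $N(0,(1-\theta)\sigma^2)$.*

*Proof.* By (2.2) and (3.1), $\operatorname{Var}S\sim(1-\theta)\sigma^2m$. A geometric variable $g$ with mean $\mu$ has variance $\mu(1+\mu)$ and satisfies
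$$E|g-\mu|^3\le Eg^3+\mu^3=\mu+6\mu^2+7\mu^3\le7(1+\mu)\operatorname{Var}g.$$
Every $Eg_j$ is at most $1/(p_1-p_2)=o(\sqrt m)$. Hence $\sum_jE|g_j-Eg_j|^3=o(m^{3/2})$, and Lyapunov's central limit theorem applies. $\square$

## 5. Asymptotic evaluation of the law of $H$

Continue with regular parameters, and set
$$\hat H=\frac{H-f(p_1)}{\sqrt m},\qquad \hat S=\frac{S-ES}{\sqrt m},\qquad \hat B=\frac{Z-S-mp_1}{\sqrt m}.$$
Since $f(p_1)=mp_1+ES$, Lemma 4.1 says that $\hat H-\hat S=\hat B$ with probability tending to one. By Lemma 2.1 and $p_1\to b$, the variable $\hat B$ converges in law to $N(0,\sigma^2)$. Now $H$ is a function of $A$ and $S$ is independent of $A$. So for every real $t$,
$$Ee^{it\hat H}\;Ee^{-it\hat S}\to e^{-\sigma^2t^2/2}.$$
By Lemma 4.2 the second factor tends to $e^{-(1-\theta)\sigma^2t^2/2}$. Dividing, and applying Lévy's continuity theorem, we obtain
$$\frac{H-f(p_1)}{\sqrt m}\ \xrightarrow{\ d\ }\ N(0,\theta\sigma^2).\tag{5.1}$$
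With Lemma 3.3, this shows that for all regular parameters
$$P\left(\frac{H-c_nm+2\tau\sqrt n}{\tau\sqrt n}\le s\right)\to\Phi(s).\tag{5.2}$$

*Proof of Theorem 1, convergence in probability.* By Lemma 3.2, every subsequence has a further subsequence along which the sample is almost surely regular. Along it, (5.2) gives almost sure convergence of the conditional probabilities. This proves convergence in probability. $\square$

*Proof of Theorem 2.* All limits and orders of magnitude are now in probability, under the joint law of the sample and the matrix. We may discard the event $p_1=p_2$, whose probability tends to $0$.

The subsequence argument applied to (5.1) gives $H=f(p_1)+O(\sqrt m)$. Since $p/q$ has finite variance and $p_1/q_1=o(\sqrt n)$, we also have $f(b)=cm+O(\sqrt m)$. On $[p_1,b]$ the derivative $f'$ lies between $m-V(p_1)$ and $m-V(b)$, both of which are asymptotic to $\theta m$. Hence $f(b)-f(p_1)\sim\theta mq_1$, and $mq_1\gg\sqrt m$ by (3.2). It follows that
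$$W:=\frac{cm-H}{\theta m}\sim q_1.$$

Let $x_n=G^{-1}(s/n)$, so that $L_m=\{W\ge x_n\}$. By (a) and (3.3),
$$G(W)\sim G(q_1)\sim t_1,\qquad nG(x_n)\to s.$$
The function $G$ is monotone and $nt_1$ has a continuous limit law. Therefore each of the events $\{W\ge x_n\}$ and $\{q_1\ge x_n\}$ differs from $\{nt_1>s\}$ by an event of vanishing probability. This gives $P(L_m)\to e^{-s}$. It also gives (1.2), whose left side has $L^1$ norm at most $P(L_m\,\triangle\,\{q_1\ge x_n\})$. $\square$

## 6. Almost sure convergence

By Lemma 3.1 and (5.2), only the following remains to be proved.

**Lemma 6.1.** *Under* (a′) *and* (b″), *$R_n(2)\to0$ almost surely.*

*Proof.* Choose $x_0\in(0,1)$ so that $G(x)/x^\gamma$ is nonincreasing on $(0,2x_0]$. For $x<y$ in this interval, $1\le G(y)/G(x)\le(y/x)^\gamma$. So $G$ is locally Lipschitz there, with a density satisfying $G'(y)\le\gamma G(y)/y$. Consequently
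$$G'(y)\le C\,G(x)/x\qquad(0<x\le x_0,\ \ x\le y\le2x).\tag{6.1}$$
Here and below $C$ denotes constants depending only on $\gamma$.

We work with the unordered sequence. For $i\ne j$ put $k=i\vee j=\max\{i,j\}$ and
$$\Omega_{ij}=\{X_i=\min(X_1,\dots,X_k)\le x_0,\ \ X_j<2X_i\},$$
$$w_{ij}(n)=\mathbf 1_{\Omega_{ij}}\min\left\{1,\frac1{n(X_j-X_i)^2}\right\}.$$
Condition on $X_i=x$, and apply (6.1) to the densities of both $X_i$ and $X_j$. Since $\int_0^\infty\min\{1,1/(ky^2)\}\,dy=2/\sqrt k$, we get
$$Ew_{ij}(k)\le\frac C{\sqrt k}\int_0^{x_0}(1-G(x))^{k-2}\,\frac{G(x)^2}{x^2}\,dx.$$
There are $2(k-1)$ pairs with $i\vee j=k$, and $\sum_{k\ge2}\sqrt k\,(1-t)^{k-2}\le Ct^{-3/2}$ for $0<t\le1$. Thus
$$E\sum_{i\ne j}w_{ij}(i\vee j)\le C\int_0^{x_0}\frac{\sqrt{G(x)}}{x^2}\,dx<\infty,$$
and the series on the left converges almost surely.

For $n\ge i\vee j$ we have $w_{ij}(n)\le w_{ij}(i\vee j)$. Also $w_{ij}(n)\to0$, because almost surely $X_i\ne X_j$ on $\Omega_{ij}$. By dominated convergence for series,
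$$T_n:=\sum_{i,j\le n,\ i\ne j}w_{ij}(n)\to0\qquad\text{almost surely.}$$

Take $n$ so large that $q_1\le x_0$ and $T_n<1$, and let $i\le n$ satisfy $X_i=q_1$. Each term of $R_n(2)$ equals $1/(n(X_j-X_i)^2)$ for an index $j\le n$ such that $\Omega_{ij}$ occurs. Since $w_{ij}(n)\le T_n<1$, that term equals $w_{ij}(n)$. Hence $R_n(2)\le T_n\to0$. $\square$

Lemma 3.1 now gives $D_n\to0$ almost surely, so the sample is almost surely regular. Then (5.2) completes the proof of Theorem 1.
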